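\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\RI}{\mathbf{R}_{\to}}
\newcommand{\RMO}{\mathbf{RMO}_{\to}}
\newcommand{\Fm}{\mathrm{Fm}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lt}[1]{\langle #1\rangle}

\begin{document}

\title{Unification and structural completeness in\\ the logic of relevant implication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A logic is structurally complete if all its admissible rules are derivable.
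Slaney and Meyer proved in 1992 that the implication-conjunction fragment of
the relevance logic $\mathbf{R}$ has this property, and left open the case of
the purely implicational fragment $\RI$, also known as $\mathbf{BCIW}$. We
prove that $\RI$ is structurally complete. In fact, every finite set of
formulas has an exact unifier, computable in polynomial time. We obtain it by
interpreting the set faithfully in a projective set of formulas in more
variables. It follows that admissibility in $\RI$ is 2-\textsc{ExpTime}-complete.
The construction extends to logics with weak contraction. We also show that
the unification type of $\RI$ is nullary.\newline

Key words: structural completeness, admissible rules, unification,
projectivity, relevance logic, residuated monoids
\end{abstract}

\section{Introduction}

An inference rule is admissible in a logic if every substitution that turns its
premises into theorems, i.e. every unifier of the premises, turns its
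conclusion into a theorem too. Following Pogorzelski \cite{Pog71}, a logic is
called structurally complete if each admissible rule with finitely many
premises is derivable. The usual way to establish this property goes back to
Prucnal \cite{Pru72}. In the implicational fragment of intuitionistic logic the
map $x\mapsto a\to x$ preserves implication, and so the substitution
$p\mapsto A\to p$ is what Ghilardi \cite{Ghi99} later called a projective
unifier for $A$. S\l omczy\'{n}ska \cite{Slo12} showed that a mechanism of this
kind accounts for all projective unification in congruence permutable Fregean
varieties. Such a variety has projective unifiers iff the polynomials
$\chi_{a}(x)=(x\leftrightarrow a)\leftrightarrow a$ are endomorphisms of its
algebras.

Prucnal's argument needs the weakening law $A\to(B\to A)$, which relevance
logics reject \cite{AndBel75}. Slaney and Meyer \cite{SlaMey92} found that
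conjunction can make up for its absence, and proved that the
$(\to,\wedge)$-fragment of $\mathbf{R}$ is structurally complete. Olson,
Raftery and van Alten \cite{OlsRafAlt08} obtained hereditary structural
completeness for this and many related systems. Several neighbouring results
are negative. The logic $\mathbf{BCK}$ is not structurally complete
\cite{Kow14}. Neither is any consistent axiomatic extension of $\mathbf{R}$
other than classical logic \cite{RafSwi16}, nor, because of a rule found by
Avron, the implicational fragment of $\mathbf{R}$-mingle, see \cite{Met16}.

For the oldest relevance logic, the implicational calculus $\RI$ of Moh and
Church, the question was left open in \cite{SlaMey92}. It was taken up again in
Raftery's study of admissibility in the non-algebraizable fragments of
$\mathbf{R}$ \cite{Raf16} and, to our knowledge, has remained unanswered. The
obstacle is that $\RI$ offers no way to discard an unused premise. Schmitz
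\cite{Sch16} met the same obstacle when he determined the complexity of $\RI$.
He overcame it for the theories needed in his reduction by arranging for every
axiom to be used.

In this paper we answer the question affirmatively. We prove that every finite
set $\Gamma$ of formulas has an exact unifier in $\RI$, that is, a single
substitution which turns into theorems precisely the consequences of $\Gamma$
in a prescribed finite set of variables (Theorem \ref{main}). Hence $\RI$ is
structurally complete and its admissibility problem is
2-\textsc{ExpTime}-complete (Corollary \ref{sc}). The existence of exact
unifiers extends to the logics with the weak contraction law
$a^{s}\leq a^{s+1}$ (Theorem \ref{weak}). In contrast, the set consisting of a
single variable has no minimal complete set of unifiers, so $\RI$ has nullary
unification type (Theorem \ref{nullary}).

The last result shows that projective unifiers do not exist in general.
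Nevertheless, our proof rests on the idea of \cite{Pru72,Slo12} that a unary
polynomial which is an endomorphism yields a projective unifier. We apply it to
sets of formulas which, roughly speaking, assert that certain elements are
\emph{equal} to the unit of a residuated monoid, rather than merely above it
(Theorem \ref{endo}, Corollary \ref{plus}). The main new step is to interpret
an arbitrary finite set of premises faithfully in a set of this special form.

\section{Unification, projectivity and exactness}

Let $\Fm$ be the algebra of formulas built from countably many variables by
means of $\to$, and let $\Fm(V)$ consist of the formulas with variables in $V$.
We associate $\to$ to the right. For a finite sequence
$\Delta=(A_{1},\ldots,A_{r})$ we write $\Delta\to B$ for
$A_{1}\to\cdots\to A_{r}\to B$, and we write $A^{r}\to B$ if all $A_{i}$ are
equal to $A$. For $r=0$ both expressions denote $B$. Where order and
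repetitions play no role, we treat sequences as sets.

By a \textsl{logic} $L$ we mean a substitution-invariant consequence relation
$\vdash$ on $\Fm$ that contains modus ponens and has among its theorems all
formulas
\begin{align*}
&(A\to B)\to(C\to A)\to C\to B,\tag{B}\\
&(A\to B\to C)\to B\to A\to C,\tag{C}\\
&A\to A.\tag{I}
\end{align*}
The least logic is $\mathbf{BCI}$, and $\RI$ is the least logic with the
additional theorems
\[
(A\to A\to B)\to A\to B.\tag{W}
\]
We write $A\equiv B$ if $\vdash A\to B$ and $\vdash B\to A$. This is a
congruence of $\Fm$, and permuting $\Delta$ does not change the class of
$\Delta\to B$.

\begin{definition}
Let $V$ be a finite non-empty set of variables and let $\Gamma\subseteq\Fm(V)$
be finite. A substitution $\sigma:\Fm(V)\to\Fm$ is a \textsl{unifier} for
$\Gamma$ if $\vdash\sigma(G)$ for all $G\in\Gamma$. A unifier $\sigma$ is

\begin{itemize}
\item \textsl{projective} if $\sigma(p)\in\Fm(V)$, $\Gamma\vdash\sigma(p)\to p$
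and $\Gamma\vdash p\to\sigma(p)$ for all $p\in V$;

\item \textsl{exact} if $\vdash\sigma(A)$ is equivalent to $\Gamma\vdash A$ for
all $A\in\Fm(V)$.
\end{itemize}

\noindent We say that $L$ \textsl{has exact unifiers} if an exact unifier
exists for all such $V$ and $\Gamma$.
\end{definition}

Exactness originates with de Jongh \cite{Jon82}, see also \cite{CabMet15}. Note
that $\Gamma\vdash A$ implies $\vdash\sigma(A)$ for every unifier $\sigma$ for
$\Gamma$.

A unifier $\rho$ is an \textsl{instance} of $\sigma$ if there is a substitution
$\theta$ with $\theta(\sigma(p))\equiv\rho(p)$ for all $p\in V$. A set of
unifiers for $\Gamma$ is \textsl{complete} if every unifier for $\Gamma$ is an
instance of one of its members. The logic is \textsl{nullary} if some $\Gamma$
has no minimal complete set of unifiers.

\begin{proposition}
\label{projexact}If $\sigma$ is a projective unifier for $\Gamma$, then
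$\sigma$ is exact and $\{\sigma\}$ is complete.
\end{proposition}

\begin{proof}
Induction on $A\in\Fm(V)$ gives $\Gamma\vdash\sigma(A)\to A$ and
$\Gamma\vdash A\to\sigma(A)$. So $\vdash\sigma(A)$ implies $\Gamma\vdash A$.
Applying any unifier $\rho$ to these two consequences, we get
$\rho(\sigma(p))\equiv\rho(p)$ for $p\in V$.
\end{proof}

\begin{definition}
A rule $\Gamma/A$, with $\Gamma$ finite, is \textsl{derivable} if
$\Gamma\vdash A$. It is \textsl{admissible} if $\vdash\sigma(A)$ for every
substitution $\sigma$ that turns all members of $\Gamma$ into theorems. The
logic is \textsl{structurally complete} if every admissible rule is derivable.
\end{definition}

\begin{proposition}
\label{exactsc}A logic that has exact unifiers is structurally complete. More
generally, if $\Gamma$ and $\Delta$ are finite and every substitution that
turns all members of $\Gamma$ into theorems turns some member of $\Delta$ into
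a theorem, then $\Gamma\vdash A$ for some $A\in\Delta$.
\end{proposition}

\begin{proof}
Choose $V$ with $\Gamma\cup\Delta\subseteq\Fm(V)$ and apply the assumption to
an exact unifier for $\Gamma$.
\end{proof}

\section{Relevant implication and residuated monoids}

This section collects the semantic tools that we need. Its constructions are
standard. They are versions of Urquhart's semilattice semantics \cite{Urq72}
and Girard's phase semantics \cite{Gir87}, see also \cite{GJKO07}.

A \textsl{residuated monoid} is a commutative monoid $(M,\cdot,1)$ with a
partial order $\leq$ and a binary operation $\to$ such that $ab\leq c$ iff
$a\leq b\to c$. It is \textsl{square-increasing} if $a\leq a^{2}$ for all $a$.
In a residuated monoid multiplication is monotone, $\to$ is antitone in the
first argument and monotone in the second, and
\[
a(a\to b)\leq b,\qquad a\to(b\to c)=ab\to c,\qquad 1\to a=a.
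\]
We put $|a|:=a\to a$. Then $1\leq|a|$, $|a|a\leq a$ and $|a||a|\leq|a|$.

A \textsl{valuation} is a homomorphism $v:\Fm\to(M,\to)$, and $A$ is
\textsl{true} under $v$ if $1\leq v(A)$. Every class $\mathcal{K}$ of
residuated monoids determines a logic, in which $\Gamma\vdash A$ iff every
valuation in a member of $\mathcal{K}$ that makes $\Gamma$ true makes $A$ true.

\begin{proposition}
\label{sub}If $B$ is a subformula of $A$, then $|v(B)|\leq|v(A)|$ for every
valuation $v$.
\end{proposition}

\begin{proof}
We have $|a|(a\to b)a\leq(a\to b)a\leq b$ and $|b|(a\to b)a\leq|b|b\leq b$.
Thus $|a|\leq|a\to b|$ and $|b|\leq|a\to b|$, and the claim follows by
induction.
\end{proof}

For a set $Z$ of letters, let $Z^{\ast}$ be the free \emph{commutative} monoid
over $Z$. We call its elements \textsl{monomials} and denote its unit by
$\eps$. For $U,W\subseteq Z^{\ast}$ and $m\in Z^{\ast}$ let $UW$ and $mU$ be
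the elementwise products, and let
\[
U\to W:=\{m\in Z^{\ast}:mU\subseteq W\}.
\]
We call $U$ \textsl{closed} if $mz^{2}\in U$ implies $mz\in U$ for all
$m\in Z^{\ast}$ and $z\in Z$. The least closed set $\cl(U)$ containing $U$
consists of the monomials obtained from members of $U$ by lowering exponents
without deleting any letter.

\begin{proposition}
\label{phase}The closed sets, ordered by inclusion, form a square-increasing
residuated monoid $\mathbf{M}(Z)$ with the product $U\circ W:=\cl(UW)$, the
unit $\{\eps\}$ and the operation $\to$ defined above. Its order is a lattice
order.
\end{proposition}

\begin{proof}
Intersections of closed sets are closed, and $U\to W$ is closed whenever $W$
is. From $U\subseteq W\to\cl(UW)$ we therefore get $\cl(U)W\subseteq\cl(UW)$,
which makes $\circ$ associative. For closed $T$, the conditions
$U\circ W\subseteq T$, $UW\subseteq T$ and $U\subseteq W\to T$ are equivalent.
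Finally, $m\in\cl(\{m^{2}\})$, and so $U\subseteq U\circ U$.
\end{proof}

Now fix a logic and a set $\Gamma\subseteq\Fm$, and suppose that $Z$ contains a
separate letter $\lt{A}$ for every formula $A$. Monomials built from these
letters alone, including $\eps$, are called \textsl{pure}. Put
\[
[A]:=\{\lt{B_{1}}\cdots\lt{B_{r}}:r\geq0,\ \Gamma\vdash B_{1}\to\cdots\to
B_{r}\to A\}.
\]

\begin{proposition}
\label{canon}For all formulas $A$ and $B$:

\begin{enumerate}
\item[(1)] $\lt{A}\in[A]$, and $\eps\in[A]$ iff $\Gamma\vdash A$;

\item[(2)] $[A\to B][A]\subseteq[B]$;

\item[(3)] $[A]\to[B]=\{\lt{A}\}\to[B]=[A\to B]$;

\item[(4)] if the logic is $\RI$, then $[A]$ is closed.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from (I) and the definition, and (4) follows from (W). For
(2), let $\Gamma\vdash\Delta\to A\to B$ and $\Gamma\vdash\Theta\to A$. Then
$\Gamma\vdash A\to\Delta\to B$, and repeated use of (B) gives
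$\Gamma\vdash(\Theta\to A)\to\Theta\to\Delta\to B$. Hence
$\Gamma\vdash\Theta\to\Delta\to B$. For (3), we obtain
\[
[A\to B]\subseteq[A]\to[B]\subseteq\{\lt{A}\}\to[B]\subseteq[A\to B]
\]
from (2), (1) and the definition, respectively.
\end{proof}

\begin{corollary}
\label{complete}$\RI$ is the logic determined by the class of all
square-increasing residuated monoids, and also by the class of the
lattice-ordered ones.
\end{corollary}

\begin{proof}
The axioms are true in these monoids, and modus ponens preserves truth. For
the converse, Proposition \ref{canon} shows that $A\mapsto[A]$ is a valuation
in $\mathbf{M}(Z)$ under which exactly the consequences of $\Gamma$ are true.
\end{proof}

We will need a test for the equality $|a|=1$ in $\mathbf{M}(Z)$.

\begin{lemma}
\label{rigid}Let $\lambda\in Z$ and $H\subseteq Z^{\ast}$. Suppose that the
exponent of $\lambda$ is bounded on $H$, and that the members of $H$ not
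containing $\lambda$ form a finite non-empty set. Then $H\to H=\{\eps\}$.
\end{lemma}

\begin{proof}
Let $mH\subseteq H$ and take $h\in H$ not containing $\lambda$. All monomials
$m^{r}h$ lie in $H$, so $m$ does not contain $\lambda$. Consequently there are
only finitely many of them, which forces $m=\eps$.
\end{proof}

\section{Structural completeness of relevant implication}

We begin with a condition under which the polynomial $x\mapsto e\to x$ is an
endomorphism, and hence gives a projective unifier. It plays the part of the
condition on $\chi_{a}$ in \cite{Slo12}. The computation is essentially that of
\cite{Pru72,SlaMey92}, where condition (a) is supplied by weakening and by
conjunction, respectively.

\begin{theorem}
\label{endo}Let $L$ be determined by a class $\mathcal{K}$ of residuated
monoids, let $Y$ be a finite non-empty set of variables, and let
$E=(E_{1},\ldots,E_{r})$ be a sequence in $\Fm(Y)$. Assume that for every
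valuation $v$ in a member of $\mathcal{K}$ the element
$e:=v(E_{1})\cdots v(E_{r})$ satisfies

\begin{enumerate}
\item[(a)] $e\leq|v(p)|$ for all $p\in Y$;

\item[(b)] $e\leq e\,v(E_{i})$ for $i=1,\ldots,r$.
\end{enumerate}

\noindent Then the substitution given by $\chi(p):=E\to p$ for $p\in Y$ is a
projective unifier for $E$.
\end{theorem}

\begin{proof}
Fix $v$. Iterating (b) we get $e\leq e^{2}$. Let $a=v(A)$, where
$A\in\Fm(Y)$. By (a) and Proposition \ref{sub} we have $ea\leq a$, that is,
$a\leq e\to a$. Hence
\[
ea\leq e(e\to a)\leq e^{2}(e\to a)\leq ea,
\]
and so, for every $b$,
\[
(e\to a)\to(e\to b)=e(e\to a)\to b=ea\to b=e\to(a\to b).
\]
It follows by induction that $v(\chi(A))=e\to v(A)$ for all $A\in\Fm(Y)$. For
$a=v(E_{i})$ we have $e\leq ea\leq a$, so $\chi(E_{i})$ is true under $v$. Thus
$\chi$ is a unifier for $E$. If $v$ makes $E$ true, then $1\leq e$, and
therefore $v(p)\leq e\to v(p)\leq v(p)$ for $p\in Y$. This proves projectivity.
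\end{proof}

Condition (a) can always be enforced by adding premises. Let
$\Sigma=(X_{1},\ldots,X_{r})$ be a non-empty sequence of formulas and let $Y$
be the set of variables occurring in it. We denote by $\Sigma^{+}$ the sequence
$\Sigma$ followed by the formulas
\[
\Sigma\to q\to q\qquad(q\in Y).
\]

\begin{corollary}
\label{plus}$\Sigma^{+}$ has a projective unifier in $\RI$. Moreover, every
valuation $v$ in a residuated monoid with $v(X_{1})=\cdots=v(X_{r})=1$ makes
$\Sigma^{+}$ true.
\end{corollary}

\begin{proof}
Let $v$ be a valuation in any residuated monoid. Put
$x:=v(X_{1})\cdots v(X_{r})$ and $y_{q}:=x\to|v(q)|$, so that $y_{q}$ is the
value of $\Sigma\to q\to q$. Each $q\in Y$ occurs in some $X_{i}$, so
Proposition \ref{sub} gives $|v(q)|x\leq x$. Hence for every $p\in Y$
\begin{equation}
\prod_{q\in Y}(xy_{q})\ \leq\ y_{p}\,x\prod_{q\neq p}|v(q)|\ \leq\ y_{p}x\
\leq\ |v(p)|.\label{absorb}
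\end{equation}
The product of the values of the members of $\Sigma^{+}$ is
$e=x\prod_{q}y_{q}$. In a square-increasing monoid
$e\leq\prod_{q}(xy_{q})$, so condition (a) of Theorem \ref{endo} holds, and
condition (b) is immediate. Finally, if $x=1$, then $y_{q}=|v(q)|\geq1$, which
gives the second assertion.
\end{proof}

In general $\Gamma^{+}$ has more consequences than $\Gamma$, so the corollary
cannot be applied to the given premises directly. We first replace them with
formulas that take the value exactly $1$ in a model which still remembers all
the non-consequences of $\Gamma$.

\begin{theorem}
\label{main}$\RI$ has exact unifiers. An exact unifier can be computed from $V$
and $\Gamma$ in polynomial time.
\end{theorem}

The proof requires a construction and two lemmas. Fix a finite non-empty set
$V$ of variables and a finite set $\Gamma\subseteq\Fm(V)$. Let $S$ consist of
the members of $V$ and all subformulas of members of $\Gamma$. Take pairwise
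distinct new variables $k$, $l$, $g_{A}$ and $x_{A}$ for $A\in S$, and $d_{F}$
for every implication $F\in S$. Put
\[
\widehat{A}:=k\to l\to g_{A}\quad(A\in S),
\]
and define a substitution $\tau$ on $\Fm(V)$ by $\tau(p):=\widehat{p}$.

By a \textsl{link} we mean a triple $j=(n,N,C)$ of one of the following forms:
\[
\begin{array}{lll}
\text{(L1)} & (0,\ k\to k,\ G) & \text{for }G\in\Gamma;\\[2pt]
\text{(L2)} & (0,\ x_{A},\ A) & \text{for }A\in S;\\[2pt]
\text{(L3)} & (1,\ x_{A}\to g_{B},\ F) & \text{for }F=(A\to B)\in S;\\[2pt]
\text{(L4)} & (2,\ d_{F},\ B) & \text{for }F=(A\to B)\in S.
\end{array}
\]
For each link $j=(n,N,C)$ take one more new variable $c_{j}$ and put
\[
X_{j}:=(k^{n}\to N)\to(k\to c_{j}),\qquad
X_{j}^{\prime}:=(l^{n}\to c_{j})\to(l\to g_{C}).
\]
For each $F=(A\to B)\in S$ put
\[
D_{F}:=g_{F}\to g_{A}\to d_{F}.
\]
Let $\Sigma$ be a list of all the formulas $X_{j}$, $X_{j}^{\prime}$ and
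$D_{F}$, and let $Y$ be the set of its variables. Because of the links (L2),
$Y$ contains $k$, $l$ and all $g_{A}$. So $\tau$ maps $\Fm(V)$ into $\Fm(Y)$.

The purpose of a link is to lead from $k^{n}\to l^{n}\to N$ to $\widehat{C}$.
It does so in two steps, one for $k$ and one for $l$, and this separation will
allow each step to have the value $1$.

\begin{lemma}
\label{forward}Every valuation in a residuated monoid that makes $\Sigma$ true
makes $\tau(G)$ true for all $G\in\Gamma$.
\end{lemma}

\begin{proof}[Proof of Lemma]
We denote formulas and their values by the same symbols. For a link
$j=(n,N,C)$, the truth of $X_{j}$ and $X_{j}^{\prime}$ yields
\begin{align*}
k^{n}l^{n}\to N=l^{n}\to(k^{n}\to N)&\leq l^{n}\to(k\to c_{j})\\
&=k\to(l^{n}\to c_{j})\leq k\to(l\to g_{C})=\widehat{C}.
\end{align*}
For the four kinds of links this reads
\[
k\to k\leq\widehat{G},\qquad x_{A}\leq\widehat{A},\qquad
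x_{A}\to\widehat{B}\leq\widehat{F},\qquad k^{2}l^{2}\to d_{F}\leq\widehat{B}.
\]
Let $F=(A\to B)\in S$. The second and third inequalities give
$\widehat{A}\to\widehat{B}\leq x_{A}\to\widehat{B}\leq\widehat{F}$. Since
$D_{F}$ is true, we have
$k^{2}l^{2}\widehat{F}\widehat{A}\leq g_{F}g_{A}\leq d_{F}$, and so the fourth
inequality gives $\widehat{F}\widehat{A}\leq\widehat{B}$. Thus
$\widehat{F}=\widehat{A}\to\widehat{B}$. By induction, $\tau(A)$ and
$\widehat{A}$ have the same value for every $A\in S$. For $G\in\Gamma$ the
first inequality now gives $1\leq k\to k\leq\tau(G)$.
\end{proof}

Let $Z$ consist of the letters $\lt{A}$ for $A\in\Fm$ and two further letters
$\kappa$ and $\lambda$. The sets $[A]$ are taken with respect to $\RI$ and
$\Gamma$.

\begin{lemma}
\label{model}There is a valuation $w$ in $\mathbf{M}(Z)$ such that

\begin{enumerate}
\item[(1)] $w(\tau(A))=[A]$ for all $A\in\Fm(V)$;

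\item[(2)] $w(X)=\{\eps\}$ for every member $X$ of $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma]
Let $J:=\{\lt{A}:A\in S\}$, a finite non-empty set of letters. Put
\begin{gather*}
w(k):=\{\kappa\},\qquad w(l):=\{\lambda\},\qquad w(x_{A}):=\{\lt{A}\},\\
w(g_{A}):=\kappa\lambda[A]\cup\kappa J\cup\{\lambda\},\\
w(d_{F}):=w(g_{F})\circ w(g_{A})\quad\text{for }F=(A\to B)\in S.
\end{gather*}
All these sets are closed. For a link $j=(n,N,C)$ they already determine
\[
H_{j}:=w(k^{n}\to N)=\{\kappa^{n}\}\to w(N)\qquad\text{and}\qquad
P_{j}:=\{\lambda^{n}\}\to H_{j}.
\]
We claim that

\begin{enumerate}
\item[(i)] members of $H_{j}$ do not contain $\kappa$, and contain $\lambda$
with exponent at most $n$;

\item[(ii)] the members of $H_{j}$ not containing $\lambda$ form a finite
non-empty set;

\item[(iii)] $\emptyset\neq P_{j}\subseteq[C]$.
\end{enumerate}

\noindent We check the four kinds of links, using Proposition \ref{canon}
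throughout.

(L1) Here $H_{j}=P_{j}=\{\eps\}$, and $\eps\in[G]$ because $G\in\Gamma$.

(L2) Here $H_{j}=P_{j}=\{\lt{A}\}\subseteq[A]$.

(L3) Here $H_{j}$ is the set of all $m$ with $\kappa\lt{A}m\in w(g_{B})$. The
monomial $\kappa\lt{A}m$ lies in $\kappa\lambda[B]$ iff $m\in\lambda[F]$, it
lies in $\kappa J$ iff $m=\eps$, and it is never $\lambda$. So
$H_{j}=\lambda[F]\cup\{\eps\}$ and $P_{j}=[F]$.

(L4) The exponents of $\kappa$ and $\lambda$ in $w(g_{F})w(g_{A})$ are at most
$2$. The members of this set that contain $\kappa^{2}$ form the set
$\kappa^{2}(\lambda[F]\cup J)(\lambda[A]\cup J)$. Since $\cl$ only lowers
exponents and deletes no letter, we obtain
\begin{equation}
\begin{gathered}
H_{j}=\cl\big((\lambda[F]\cup J)(\lambda[A]\cup J)\big),\qquad
P_{j}=\cl([F][A]),\\
\{h\in H_{j}:h\text{ does not contain }\lambda\}=\cl(JJ).
\end{gathered}\label{four}
\end{equation}
The set $\cl(JJ)$ is finite and non-empty, and $[F][A]$ is a non-empty subset
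of the closed set $[B]$. This proves the claim.

For each link $j=(n,N,C)$ now put
\[
w(c_{j}):=\kappa H_{j}\cup\cl(\{\lambda^{n}\}).
\]
This set is closed, since $H_{j}$ is closed and satisfies (i). The remaining
variables may be given arbitrary values.

(1) For $p\in V$ we have $w(\tau(p))=\{\kappa\lambda\}\to w(g_{p})=[p]$. The
assertion follows by induction from Proposition \ref{canon}(3).

(2) Let $j=(n,N,C)$ be a link. We have $w(k\to c_{j})=H_{j}$. Hence, by (i),
(ii) and Lemma \ref{rigid},
\[
w(X_{j})=H_{j}\to H_{j}=\{\eps\}.
\]
Next, $w(l^{n}\to c_{j})=\kappa P_{j}\cup\{\eps\}$ and
$w(l\to g_{C})=\kappa[C]\cup\{\eps\}$, so that
\[
w(X_{j}^{\prime})=(\kappa P_{j}\cup\{\eps\})\to(\kappa[C]\cup\{\eps\}).
\]
This set contains $\eps$ by (iii). Suppose that it contains some $m\neq\eps$.
Then $m=m\eps\in\kappa[C]$. For any $h\in P_{j}$ the monomial $m\kappa h$
contains $\kappa^{2}$, and so does not belong to $\kappa[C]\cup\{\eps\}$. As
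$P_{j}\neq\emptyset$, this is a contradiction. Thus
$w(X_{j}^{\prime})=\{\eps\}$.

Finally, let $F=(A\to B)\in S$ and $j=(2,d_{F},B)$. Then
$w(D_{F})=w(d_{F})\to w(d_{F})$, and this set contains $\eps$. If
$m\,w(d_{F})\subseteq w(d_{F})$, then $mH_{j}\subseteq H_{j}$, because
$H_{j}=\{\kappa^{2}\}\to w(d_{F})$. Hence $m=\eps$, and $w(D_{F})=\{\eps\}$.
\end{proof}

\begin{proof}[Proof of Theorem]
By Corollary \ref{plus} and its proof, $\chi(q):=\Sigma^{+}\to q$ $(q\in Y)$
defines a projective unifier for $\Sigma^{+}$. Put $\sigma:=\chi\circ\tau$ and
let $A\in\Fm(V)$. By Proposition \ref{projexact},
\[
\vdash\sigma(A)\quad\text{iff}\quad\Sigma^{+}\vdash\tau(A).
\]

Suppose that $\Gamma\vdash A$. Then $\tau(\Gamma)\vdash\tau(A)$. By Lemma
\ref{forward} and Corollary \ref{complete}, every member of $\tau(\Gamma)$ is a
consequence of $\Sigma$. Hence $\Sigma^{+}\vdash\tau(A)$.

Conversely, suppose that $\Sigma^{+}\vdash\tau(A)$. By Lemma \ref{model}(2) and
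Corollary \ref{plus}, the valuation $w$ makes $\Sigma^{+}$ true. Therefore
$\eps\in w(\tau(A))=[A]$, which means that $\Gamma\vdash A$.

Thus $\vdash\sigma(A)$ iff $\Gamma\vdash A$. In particular $\sigma$ is a
unifier for $\Gamma$, and it is exact. The list $\Sigma$ consists of $O(|S|)$
formulas of bounded length. So each formula
\[
\sigma(p)=(\Sigma^{+}\to k)\to(\Sigma^{+}\to l)\to(\Sigma^{+}\to g_{p})
\]
has $O(|S|^{2})$ symbols and can be written down in polynomial time.
\end{proof}

\begin{corollary}
\label{sc}$\RI$ is structurally complete. The problem of deciding whether a
rule is admissible in $\RI$ is 2-\textsc{ExpTime}-complete.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{main} and Proposition
\ref{exactsc}. Let $\Gamma\cup\{A\}\subseteq\Fm(V)$ and let $\sigma$ be the
unifier constructed above. Then $\Gamma/A$ is admissible iff
$\vdash\sigma(A)$. Moreover, $\emptyset/A$ is admissible iff $\vdash A$. So
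admissibility and provability reduce to each other in polynomial time, and
provability in $\RI$ is 2-\textsc{ExpTime}-complete by \cite{Sch16}.
\end{proof}

The theorem also identifies the finite subalgebras of the Lindenbaum algebra
$\Fm/{\equiv}$ of $\RI$, ordered by provable implication.

\begin{corollary}
Let $M_{0}$ be a finite non-empty subset of a square-increasing residuated
monoid, closed under $\to$. Then $(M_{0},\to,\leq)$ embeds into the ordered
Lindenbaum algebra of $\RI$.
\end{corollary}

\begin{proof}
Let $V:=\{p_{a}:a\in M_{0}\}$. Let $\Gamma$ consist of the variables $p_{a}$
with $1\leq a$, and of the formulas $p_{a\to b}\to(p_{a}\to p_{b})$ and their
converses for $a,b\in M_{0}$. If $a\leq b$, then $p_{a\to b}\in\Gamma$, and so
$\Gamma\vdash p_{a}\to p_{b}$. The valuation $p_{a}\mapsto a$ shows that the
converse holds too. Hence, for an exact unifier $\sigma$ for $\Gamma$, the map
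$a\mapsto\sigma(p_{a})/{\equiv}$ is a homomorphism that preserves and reflects
the order.
\end{proof}

\section{The unification type}

In the Fregean varieties of \cite{Slo12} the endomorphism condition produces
most general unifiers. Theorem \ref{main} cannot be strengthened in this way,
even for $\Gamma=\{p\}$.

\begin{theorem}
\label{nullary}Let $L$ be a logic all of whose theorems are theorems of $\RI$.
Then $\{p\}$ has no minimal complete set of unifiers in $L$. In particular,
$\RI$ and $\mathbf{BCI}$ are nullary.
\end{theorem}

\begin{proof}
We take $V=\{p\}$ and identify a unifier $\sigma$ with the theorem $\sigma(p)$.

I. \textsl{Any two theorems $T_{1}$, $T_{2}$ are instances of one theorem.}
After renaming we may assume that $T_{1}$ and $T_{2}$ have no common variable.
Let $q$ be a new variable. Then $T:=(T_{1}\to T_{2}\to q)\to q$ is a theorem.
For $N:=T_{1}\to T_{1}$ we have $N\to N\equiv N$ and $N\to T_{1}\equiv T_{1}$
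already in $\mathbf{BCI}$. Substitute $T_{1}$ for $q$ and $N$ for every
variable of $T_{2}$. Then $T_{2}$ becomes equivalent to $N$, and $T$ becomes
equivalent to
\[
(T_{1}\to N\to T_{1})\to T_{1}\equiv N\to T_{1}\equiv T_{1}.
\]
So $T_{1}$ is an instance of $T$, and by symmetry so is $T_{2}$.

It follows that any two members of a complete set are instances of one of its
members. A minimal complete set would therefore have just one element.

II. \textsl{No theorem $T$ has all theorems as instances.} Let $n$ exceed the
number of variables of $T$. Using distinct variables, put
\[
B_{i}:=(x_{i}\to y_{i})\to(y_{i}\to z_{i})\to x_{i}\to z_{i},\qquad
A:=(B_{1}\to\cdots\to B_{n}\to q)\to q.
\]
These are theorems of $\mathbf{BCI}$. We show that $A$ is not an instance
of $T$.

Let $Z:=\{a_{i},b_{i},c_{i}:1\leq i\leq n\}$. For $I\subseteq\{1,\ldots,n\}$
let $C_{I}$ be the set of all square-free monomials in the letters $c_{i}$ with
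$i\in I$, including $\eps$. Put
\[
Q_{i}^{1}:=\{a_{i}\},\qquad Q_{i}^{2}:=\{a_{i},b_{i}\},\qquad
Q_{i}^{3}:=\{a_{i},b_{i},a_{i}c_{i}\}.
\]
Let $\mathcal{F}$ be the family of all the sets $C_{I}$ and $Q_{i}^{t}$. They
are finite, non-empty and closed. Direct inspection shows that for
$U,W\in\mathcal{F}$ the set $U\to W$ is empty except in the following cases:
\begin{equation}
\begin{aligned}
&C_{I}\to C_{I^{\prime}}=C_{I^{\prime}\setminus I}\quad(I\subseteq I^{\prime}),\\
&C_{\emptyset}\to Q_{i}^{t}=Q_{i}^{t},\qquad C_{\{i\}}\to Q_{i}^{3}=Q_{i}^{1},
\qquad Q_{i}^{1}\to Q_{i}^{3}=C_{\{i\}},\\
&Q_{i}^{r}\to Q_{i}^{t}=C_{\emptyset}\quad(r\leq t,\ (r,t)\neq(1,3)).
\end{aligned}\label{table}
\end{equation}
Further, if $U,W\in\mathcal{F}\cup\{\emptyset,Z^{\ast}\}$ and one of them is
$\emptyset$ or $Z^{\ast}$, then $U\to W$ is $\emptyset$ or $Z^{\ast}$. In
particular, $\mathcal{F}\cup\{\emptyset,Z^{\ast}\}$ is closed under $\to$.

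Let the valuation $v$ in $\mathbf{M}(Z)$ send $x_{i}$, $y_{i}$, $z_{i}$ to
$Q_{i}^{1}$, $Q_{i}^{2}$, $Q_{i}^{3}$, respectively, and all other variables
to $C_{\{1,\ldots,n\}}$. By (\ref{table}), $v(B_{i})=C_{\{i\}}$ and
$v(A)=C_{\{1,\ldots,n\}}$. Suppose that $\theta(T)\equiv A$ for some
substitution $\theta$. This equivalence holds in $\RI$ as well, so the
valuation $u:=v\circ\theta$ satisfies $u(T)=C_{\{1,\ldots,n\}}$. By the
previous paragraph, all subformulas of $T$ have their $u$-values in
$\mathcal{F}$.

By the choice of $n$ there is an index $i$ such that no variable of $T$ has a
value of the form $Q_{i}^{t}$. By (\ref{table}), no subformula of $T$ has such
a value either. Assign the truth value $0$ to a subformula of $T$ if its
$u$-value is $C_{I}$ with $i\in I$, and the truth value $1$ otherwise. Each
equality in (\ref{table}) that does not involve any $Q_{i}^{t}$ agrees with the
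classical truth table of implication. So we have a classical valuation
falsifying $T$. This is impossible, since the theorems of $\RI$ are classical
tautologies.
\end{proof}

\begin{remark}
By Proposition \ref{projexact}, the set $\{p\}$ has no projective unifier in
$\RI$. Thus no modification of Prucnal's substitution that is projective for
the premises themselves can prove Corollary \ref{sc}.
\end{remark}

\section{Logics with mingle or weak contraction}

Corollary \ref{sc} does not pass to the axiomatic extensions of $\RI$, as the
implicational fragment of $\mathbf{R}$-mingle shows \cite{Met16}. A variant of
Avron's rule works already for the smaller logic $\RMO$, obtained by adding the
mingle axiom $A\to A\to A$ to $\RI$. We include the short argument.

\begin{proposition}
The rule $(q\to p\to p)\to p\,/\,p$ is admissible but not derivable in $\RMO$.
\end{proposition}

\begin{proof}
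Consider the Sugihara matrix on $\{-2,-1,1,2\}$, in which the positive elements
are designated and $a\to b$ is $\max(-a,b)$ if $a\leq b$, and $\min(-a,b)$
otherwise. It is a model of $\RMO$. For $p=-1$ and $q=2$ the premise has the
value $2$, so the rule is not derivable.

Suppose that $\vdash(B\to A\to A)\to A$, and let $S$ be the set of subformulas
of $A$. For families $U,W$ of subsets of $S$ put
\[
U\to W:=\{\Delta\subseteq S:\Delta\cup\Theta\in W\text{ for all }\Theta\in U\}.
\]
The families closed under binary unions form an algebra with this operation.
With those containing $\emptyset$ designated, it is a model of $\RMO$. For
$D\in S$ let $U_{D}:=\{\Delta\subseteq S:\ \vdash\Delta\to D\}$. In $\RMO$
repetitions among antecedents are immaterial, and mingle makes $U_{D}$ closed
under binary unions. As in Proposition \ref{canon}, we get
$U_{D\to D^{\prime}}=U_{D}\to U_{D^{\prime}}$ for $(D\to D^{\prime})\in S$. So
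there is a valuation $v$ with $v(A)=U_{A}$.

For $D\in S$ we have $\vdash(D\to D)\to A\to A$ by Proposition \ref{sub} and
Corollary \ref{complete}, and hence $\vdash D\to A\to A$ by mingle. Therefore
$U_{A}$ is closed under supersets within $S$. It follows that $v(A\to A)$, and
so also $v(B\to A\to A)$, is the family of all subsets of $S$. By modus ponens
$\emptyset\in U_{A}$, that is, $\vdash A$.
\end{proof}

On the other hand, contraction can be weakened. For $s\geq1$ let
$\mathcal{K}_{s}$ be the class of lattice-ordered residuated monoids satisfying
$a^{s}\leq a^{s+1}$, and let $L_{s}$ be the implicational logic determined by
$\mathcal{K}_{s}$. By Corollary \ref{complete}, $L_{1}=\RI$.

\begin{theorem}
\label{weak}For every $s\geq1$ the logic $L_{s}$ has exact unifiers, is
structurally complete, and is nullary.
\end{theorem}

\begin{proof}
Since $\mathcal{K}_{1}\subseteq\mathcal{K}_{s}$, the last assertion follows
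from Theorem \ref{nullary}. The second follows from the first. So let $s\geq2$,
and let $V$, $\Gamma$, $\Sigma$, $Y$, $\tau$ and $Z$ be as in Section 4. Lemma
\ref{forward} and the second assertion of Corollary \ref{plus} hold in all
residuated monoids. Thus the proof of Theorem \ref{main} applies once we have a
projective unifier for $\Sigma^{+}$ in $L_{s}$, and a version of Lemma
\ref{model} for a member of $\mathcal{K}_{s}$.

I. Let $E$ consist of $s$ copies of $\Sigma^{+}$. In the notation of the proof
of Corollary \ref{plus}, we have $e=(x\prod_{q}y_{q})^{s}$. If $a$ is the value
of a member of $E$, then $a^{s}$ is a factor of $e$, and so $e\leq ea$. This is
condition (b) of Theorem \ref{endo}, and it implies $e\leq ex^{r}$ for every
$r$. Using (\ref{absorb}) we get
\[
e\leq\Big(\prod_{q\in Y}(xy_{q})\Big)^{s}\leq|v(p)|^{s}\leq|v(p)|\qquad(p\in Y),
\]
which is condition (a). So $E$, and hence $\Sigma^{+}$, has a projective
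unifier.

II. Call $U\subseteq Z^{\ast}$ \textsl{$s$-closed} if $mT^{s+1}\subseteq U$
implies $mT^{s}\subseteq U$ for every monomial $m$ and every finite non-empty
set $T\subseteq Z^{\ast}$. Intersections of $s$-closed sets are $s$-closed, and
$U\to W$ is $s$-closed whenever $W$ is. For the rest of the proof, $\cl$
denotes the corresponding closure operator. Since $s+1\geq3$, every set of
monomials of length at most $2$ is $s$-closed. As in Proposition \ref{phase},
the $s$-closed sets form a lattice-ordered residuated monoid with the unit
$\{\eps\}$. It belongs to $\mathcal{K}_{s}$, because
$U^{s}\subseteq\cl(U^{s+1})$ for all $U$.

The sets $[A]$, now taken with respect to $L_{s}$ and $\Gamma$, are $s$-closed.
Indeed, let $mT^{s+1}\subseteq[A]$. Then $m$ and the members of $T$ are pure.
Let $v$ be a valuation in a member of $\mathcal{K}_{s}$ that makes $\Gamma$
true. Extend it multiplicatively to pure monomials by $v(\lt{B}):=v(B)$, and
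let $a$ be the join of $v(T)$. Multiplication distributes over joins, so
$v(m)a^{s}\leq v(m)a^{s+1}\leq v(A)$. As $v$ was arbitrary,
$mT^{s}\subseteq[A]$.

The set of all pure monomials is $s$-closed too. Moreover, if the exponents of
$\kappa$ and $\lambda$ in $mT^{s+1}$ are at most $2$, then all members of $T$
are pure. Consequently, for any sets $U_{it}$ of pure monomials,
\begin{equation}
\cl\Big(\bigcup_{0\leq i,t\leq2}\kappa^{i}\lambda^{t}U_{it}\Big)=
\bigcup_{0\leq i,t\leq2}\kappa^{i}\lambda^{t}\cl(U_{it}).\label{comp}
\end{equation}
Define $w$ by the same formulas as in Lemma \ref{model}. The proof of that
lemma used the particular closure operator only to see that the values of the
variables are closed, that (\ref{four}) holds and implies (i)--(iii), and that
$\cl(\{\lambda^{n}\})$ consists of powers of $\lambda$ with exponent at most
$n$. These facts now follow from (\ref{comp}), since the sets $[A]$ and the
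sets of monomials of length at most $2$ are $s$-closed. Hence $w$ satisfies
both assertions of Lemma \ref{model}, and the proof is complete.
\end{proof}

\end{document}
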